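\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of sharp Fourier decay on the well-approximable numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Fourier decay estimate of Fraser and Nguyen for measures on the well-approximable numbers. Our measure is the distribution of a random series of fractions with prime denominators, so no stability lemma and no passage to a weak limit are needed.
\end{abstract}

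\section{Introduction and Background}

\subsection{Fourier decay on Diophantine sets}
The size of a set limits the Fourier decay of the measures it carries. If a Borel set $E\subset\mathbb{R}$ carries a probability measure with $|\hat\mu(\xi)|\lesssim|\xi|^{-s/2}$, where $0<s\le 1$, then $E$ has Hausdorff dimension at least $s$. When such a measure exists for every $s$ below the dimension, $E$ is called a \textbf{Salem set}. Salem \cite{Salem} obtained examples of fractional dimension by a random construction.

Explicit examples come from Diophantine approximation. For a positive decreasing function $\psi$, the set of \textbf{$\psi$-well-approximable numbers} is
\[E(\psi)=\left\{x\in\mathbb{R}:\left|x-\frac aq\right|\le\psi(q)\text{ for infinitely many }(a,q)\in\mathbb{Z}\times\mathbb{N}\right\}.\]
For $\tau>2$, the set $E(q^{-\tau})$ has dimension $2/\tau$ by the Jarn\'ik--Besicovitch theorem. Kaufman \cite{Kaufman} proved that it carries a measure with $\hat\mu(\xi)=o(|\xi|^{-1/\tau}\log|\xi|)$, and so is a Salem set. Fraser and Nguyen \cite{FN} removed the logarithm, went slightly below $|\xi|^{-1/\tau}$, and treated general $\psi$ of polynomial type. Their theorem is the subject of this paper.

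\subsection{Products and series}
Kaufman's measure is a weak limit of products $g_1g_2\cdots g_k$, where each $g_j$ is a sum of bump functions centered at rationals. One first estimates the Fourier coefficients of a single $g_j$. Since products become convolutions, one then needs a stability lemma to carry the estimate from each partial product to the next. Finally, one passes to the limit and checks that it is not zero. This is the scheme in the expositions of Bluhm \cite{Bluhm} and Wolff \cite{Wolff}, and in the extensions by Hambrook \cite{Hambrook}, Cai and Hambrook \cite{CH}, and Tan and Zhou \cite{TZ}. Fraser and Nguyen follow it too. They also use a bump function with nearly exponential Fourier decay, and a lemma transferring estimates from integer to real frequencies.

We use none of these steps. Our measure is the distribution of
\[X=\sum_{k=1}^\infty\frac{a_k+b_k}{p_k},\]
where the $p_k$ are random primes and $a_k,b_k$ are random integers from a short interval. As with Liouville's series, the partial sums show that $X$ is well-approximable. Once the primes are fixed, the Fourier transform is a product of normalized geometric sums, each of modulus at most $1$. At a given frequency $\xi$ we keep the factors from two consecutive indices and discard the rest. The factor of index $k$ is small unless $\xi$ is near a multiple of $p_k$, which is unlikely because an integer has few prime divisors. The factor of index $k+1$ does the work of the bump function.

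Several ingredients come from earlier work. The use of prime denominators and the count of prime divisors are Kaufman's. The weights $1/(p\chi(p))$ on long blocks of primes, and the comparison of each denominator with $\psi^{-1}(1/\xi)$, are due to Fraser and Nguyen. Averaging infinite convolutions over random parameters goes back to Salem. Lai, Shi, and Xie \cite{LSX} recently constructed deterministic Salem measures as infinite convolutions, using Weil's bound, and they too estimate only a few factors at each frequency. We have not seen a series of the above kind used for the present problem.

\subsection{Notation}
We write $\e(t)=\exp(-2\pi it)$ and $\hat\mu(\xi)=\int\e(\xi x)\,d\mu(x)$. The letter $p$ always denotes a prime, and $d_p=\dist(\xi,p\mathbb{Z})$, where $\xi$ is the frequency under discussion. Note that $d_p=\xi$ when $p\ge2\xi>0$.

The notation $A\lesssim B$ means $A\le CB$, where $C$ may depend on the functions $\psi$ and $\chi$ below, but not on $\xi$ or on the index $k$. The words ``increasing'' and ``decreasing'' are meant in the weak sense. As in \cite{FN}, we regard $\psi$ and $\chi$ as functions of a real variable and write $\psi^{-1}$ for the inverse of $\psi$.

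\section{Results}
Our main result is Theorem 2.1 of \cite{FN}, with a slightly stronger conclusion.

\begin{theorem}\label{thm:main}
Let $\psi$ be a positive decreasing function such that
\begin{gather}
\lim_{q\to\infty}-\frac{\log\psi(q)}{\log q}=\tau\in(2,\infty),\label{eq:tau}\\
q^\sigma\psi(q)\text{ is eventually decreasing for some }\sigma>1.\label{eq:sigma}
\end{gather}
Let $\chi$ be a positive function such that
\begin{gather}
1\le\chi(q)\le\log q\text{ for large }q,\qquad\sum_p\frac1{p\chi(p)}=\infty,\label{eq:div}\\
q^{-\epsilon}\chi(q)\text{ is eventually decreasing for every }\epsilon>0,\label{eq:growth}\\
q_1\chi(q_1)\lesssim q_2\chi(q_2)\text{ for all large }q_1<q_2.\label{eq:mono}
\end{gather}
Put
\[\theta(\xi)=\frac1{\psi^{-1}(1/\xi)\,\chi(\psi^{-1}(1/\xi))}.\]
Then some compact subset of $E(\psi)$ supports a Borel probability measure $\mu$ with
\[\hat\mu(\xi)=o(\theta(|\xi|))\quad\text{as }|\xi|\to\infty\text{ in }\mathbb{R}.\]
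\end{theorem}

\begin{remark}
The conclusion in \cite{FN} is $|\hat\mu(\xi)|\lesssim\omega(|\xi|)\theta(|\xi|)$ for a prescribed increasing function $\omega\to\infty$. Our measure satisfies this for every such $\omega$, bounded frequencies being covered by $|\hat\mu|\le1$. For instance, $\psi(q)=q^{-\tau}$ and $\chi(q)=\log\log q$ give $\hat\mu(\xi)=o(|\xi|^{-1/\tau}/\log\log|\xi|)$.
\end{remark}

\begin{remark}\label{rmk:mono}
In \cite{FN}, the regularity of $\chi$ is expressed as $\chi(q_2)/\chi(q_1)<(q_2/q_1)^\epsilon$ for large $q_1,q_2$, with no order specified. For $q_1<q_2$, this is \eqref{eq:growth}. Condition \eqref{eq:mono} is automatic if $\chi$ is increasing, or if the regularity condition is read as a two-sided bound. The proof in \cite{FN} uses \eqref{eq:mono} without comment, both to bound the sum $\mathrm{I}$ in Lemma 5.1 there and in treating $\theta$ as decreasing. We state it because the theorem is false without it, even with the factor $\omega$; see Proposition \ref{prop:counter}.
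\end{remark}

The proof of Theorem \ref{thm:main} occupies Sections \ref{sec:lemmas} and \ref{sec:construction} and depends on nothing after them. With other choices of primes, the same series gives the other two theorems of \cite{FN}, as we show in Section \ref{sec:other}.

\begin{theorem}\label{thm:compact}
Let $\alpha$ be an invertible dimension function with $\log\alpha(x)/\log x\to\nu\in(0,\infty)$ as $x\to0$. Suppose that, for some $\rho<1$, we have $\alpha(x_1)/\alpha(x_2)\ge(x_1/x_2)^\rho$ for all small $x_1<x_2$. Put $\psi(q)=\alpha^{-1}(q^{-2})$, and let $\omega$ increase to infinity. Then some compact subset of $E(\psi)$ of zero $\alpha$-Hausdorff measure supports a probability measure with $|\hat\mu(\xi)|\lesssim\omega(|\xi|)\sqrt{\alpha(1/|\xi|)}$ for large $|\xi|$.
\end{theorem}

\begin{theorem}\label{thm:rajchman}
For every positive decreasing $\psi$, some compact subset of $E(\psi)$ supports a probability measure with $\hat\mu(\xi)\to0$ as $|\xi|\to\infty$.
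\end{theorem}

The last statement, proved in Section \ref{sec:counter}, serves only to justify Remark \ref{rmk:mono}.

\begin{proposition}\label{prop:counter}
Let $\psi(q)=q^{-5}$. There is a function $\chi$ satisfying \eqref{eq:div} and \eqref{eq:growth} such that every Borel probability measure with $\hat\mu(\xi)=O(\theta(\xi)\log\log\xi)$ as $\xi\to\infty$ has $\mu(E(\psi))=0$.
\end{proposition}

\section{Two elementary lemmas}\label{sec:lemmas}
Put $h(q)=q\chi(q)\log q$. By \eqref{eq:sigma}, \eqref{eq:mono}, and \eqref{eq:growth} with $\epsilon=(\sigma-1)/2$, we can fix an integer $Q_0\ge3$ such that, on $[Q_0,\infty)$, we have $\psi\le1/4$, we have $h(q_1)\lesssim h(q_2)$ for $q_1\le q_2$, and
\begin{equation}\label{eq:decreasing}
q^{-\sigma}h(q)\quad\text{and}\quad q^\sigma\psi(q)\quad\text{are decreasing.}
\end{equation}
For large $\xi$, write $R=\psi^{-1}(1/\xi)$. Then $\log\xi/\log R\to\tau$ by \eqref{eq:tau}, and so $R\chi(R)\le R^2\le\xi$. Hence
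\begin{equation}\label{eq:theta}
\frac1\xi\le\theta(\xi)\qquad\text{and}\qquad\frac{\log\xi}{h(R)}\lesssim\theta(\xi).
\end{equation}

\begin{lemma}\label{lem:compare}
For large $\xi$ and all $q\ge Q_0$,
\[\min\left\{1,\frac1{\psi(q)\xi}\right\}\lesssim\frac{h(q)}{h(R)}.\]
\end{lemma}
\begin{proof}
If $q\ge R$, then $h(R)\lesssim h(q)$. If $q<R$, then $h(q)\psi(q)\ge h(R)\psi(R)=h(R)/\xi$, because $h\psi$ is decreasing by \eqref{eq:decreasing}.\footnote{If $\psi$ has jumps and $R$ is defined as $\sup\{r:\psi(r)\ge1/\xi\}$, use $h(q)\psi(q)\ge h(r)\psi(r)\ge(r/R)^\sigma h(R)/\xi$ for $q<r<R$, and let $r\to R$.}
\end{proof}

\begin{lemma}\label{lem:primes}
For $\xi\ge2$,
\[\sum_{p<2\xi}\frac{\log p}{1+d_p^2}\lesssim\log\xi.\]
\end{lemma}
\begin{proof}
If $p<2\xi$, then $d_p\le p/2<\xi$, so a multiple $n$ of $p$ nearest to $\xi$ satisfies $0<n<2\xi$. The sum is therefore at most
\[\sum_{0<n<2\xi}\frac1{1+(\xi-n)^2}\sum_{p\mid n}\log p\le\log(2\xi)\sum_{n\in\mathbb{Z}}\frac1{1+(\xi-n)^2}\lesssim\log\xi.\qedhere\]
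\end{proof}

\section{Construction and Fourier decay of $\mu$}\label{sec:construction}

\subsection{Construction of $\mu$ for Theorem \ref{thm:main}}
We first choose finite sets of primes $\cP_1,\cP_2,\dots$. Given $\cP_1,\dots,\cP_{k-1}$, put
\[L_k=Q_0\prod_{j<k}\max\cP_j,\qquad B_k=\frac{L_k^\sigma}{\psi(L_k)^2},\qquad N_k=kB_k.\]
By \eqref{eq:div}, there is a finite set $\cP_k$ of primes $p\ge N_k$ such that
\[W_k:=\sum_{p\in\cP_k}\frac1{p\chi(p)}\ge N_k.\]
The numbers $N_k$ increase to infinity, and $N_k\ge B_k\ge\max\{Q_0,4/\psi(L_k)\}$.

Choose $p_k\in\cP_k$ at random, independently for different $k$, with
\[\mathbb{P}(p_k=p)=\frac1{W_k\,p\chi(p)}=\frac{\log p}{W_k\,h(p)}.\]
Put $Q_k=Q_0p_1\cdots p_k$ and $A_k=\lfloor p_k\psi(Q_{k-1})/4\rfloor$. Since $Q_{k-1}\le L_k$, we have $p_k\psi(Q_{k-1})\ge4$, and so
\begin{equation}\label{eq:A}
\frac{\psi(Q_{k-1})}8\le\frac{A_k}{p_k}\le\frac{\psi(Q_{k-1})}4.
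\end{equation}
Given all the primes, choose $a_1,b_1,a_2,b_2,\dots$ independently, with $a_k$ and $b_k$ uniform on $\{1,\dots,A_k\}$. Let $\mu$ be the distribution of
\[X=\sum_{k=1}^\infty\frac{a_k+b_k}{p_k}.\]

\begin{lemma}\label{lem:support}
The series always converges, and the set $K$ of its possible values is a compact subset of $E(\psi)$.
\end{lemma}
\begin{proof}
The $k$th partial sum $X_k$ is an integer multiple of $1/Q_k$. Since $Q_j\ge2Q_{j-1}$, we have $\psi(Q_j)\le\psi(Q_{j-1})/2$ by \eqref{eq:decreasing}. Thus \eqref{eq:A} gives
\begin{equation}\label{eq:tail}
0<X-X_k\le\sum_{j>k}\frac{\psi(Q_{j-1})}2\le\psi(Q_k)\quad\text{for every }k,
\end{equation}
so $X\in E(\psi)$. The admissible sequences $(p_k,a_k,b_k)_{k\ge1}$ form a closed subset of a product of finite sets. The series converges uniformly on this compact space, so its image $K$ is compact.
\end{proof}

\subsection{The Fourier estimate}
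For a fixed frequency $\xi$, put
\[D_k=\frac1{A_k}\sum_{a=1}^{A_k}\e\left(\frac{a\xi}{p_k}\right).\]

\begin{lemma}\label{lem:factor}
For every $k\ge1$,
\[|D_k|\le\min\left\{1,\frac4{\psi(Q_{k-1})\,d_{p_k}}\right\}\qquad\text{and}\qquad|\hat\mu(\xi)|\le\mathbb{E}\bigl[|D_k|^2|D_{k+1}|\bigr].\]
\end{lemma}
\begin{proof}
The geometric sum has modulus at most $1/|\sin(\pi\xi/p_k)|\le p_k/(2d_{p_k})$. With \eqref{eq:A}, this gives the first bound. Given the primes, $X$ is the sum of four independent variables: $a_k/p_k$, $b_k/p_k$, $a_{k+1}/p_{k+1}$, and the rest of the series. The conditional expectation of $\e(\xi X)$ is therefore $D_k^2D_{k+1}$ times a number of modulus at most $1$.
\end{proof}

\begin{lemma}[Main estimate]\label{lem:main}
If $\xi$ is large and $N_k\le2\xi<N_{k+1}$, then
\[|\hat\mu(\xi)|\lesssim\left(\frac{B_k}{N_k}+\frac{B_k}{W_k}\right)\theta(\xi).\]
\end{lemma}
\begin{proof}
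Since $Q_{k-1}\le L_k$, Lemma \ref{lem:factor} gives
\begin{equation}\label{eq:first}
|D_k|^2\lesssim\frac{\psi(L_k)^{-2}}{1+d_{p_k}^2}.
\end{equation}
Since $p_{k+1}>2\xi$, we have $d_{p_{k+1}}=\xi$. Lemmas \ref{lem:factor} and \ref{lem:compare} then give
\begin{equation}\label{eq:second}
|D_{k+1}|\lesssim\min\left\{1,\frac1{\psi(Q_k)\xi}\right\}\lesssim\frac{h(Q_k)}{h(R)}\le L_k^\sigma\,\frac{h(p_k)}{h(R)},
\end{equation}
where the last step uses \eqref{eq:decreasing} and $Q_0\le p_k\le Q_k\le L_kp_k$.

If $p_k\ge2\xi$, then $d_{p_k}=\xi$, so $|D_k|^2|D_{k+1}|\lesssim B_k/\xi^2$ by \eqref{eq:first}. If $p_k<2\xi$, we multiply \eqref{eq:first} and \eqref{eq:second}. Taking the expectation and applying Lemma \ref{lem:primes}, we find that
\[|\hat\mu(\xi)|\lesssim\frac{B_k}{\xi^2}+\sum_{\substack{p\in\cP_k\\p<2\xi}}\frac{\log p}{W_k\,h(p)}\cdot\frac{B_k\,h(p)}{h(R)(1+d_p^2)}\lesssim\frac{B_k}{N_k}\cdot\frac1\xi+\frac{B_k}{W_k}\cdot\frac{\log\xi}{h(R)}.\]
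The lemma now follows from \eqref{eq:theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:support}, $\mu$ is a probability measure on the compact set $K\subset E(\psi)$. Since $W_k\ge N_k=kB_k$, Lemma \ref{lem:main} gives $|\hat\mu(\xi)|\lesssim\theta(\xi)/k$, and $k\to\infty$ as $\xi\to\infty$. Finally, $|\hat\mu(-\xi)|=|\hat\mu(\xi)|$.
\end{proof}

\section{Other choices of primes}\label{sec:other}

\subsection{Proof of Theorem \ref{thm:compact}}
The hypotheses give $\nu\le\rho$, so $\psi$ satisfies \eqref{eq:tau} with $\tau=2/\nu>2$. It also satisfies \eqref{eq:sigma} with $\sigma=2/\rho$. Take $\chi\equiv1$, so that $\theta(\xi)=\sqrt{\alpha(1/\xi)}$.

The lemmas of Section \ref{sec:construction} hold for any increasing sequence $N_k\ge B_k$ and any nonempty finite sets $\cP_k$ of primes $p\ge N_k$. Choose $N_k$ so large that $\omega(N_k/2)\ge B_k$, and choose $\cP_k$ with $1\le W_k\le2$. Lemma \ref{lem:main} gives $|\hat\mu(\xi)|\lesssim B_k\theta(\xi)\le\omega(\xi)\theta(\xi)$.

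For fixed $p_1,\dots,p_k$, each sum $a_j+b_j$ with $j\le k$ takes at most $2A_j\le p_j/8$ values. By \eqref{eq:tail}, the corresponding part of $K$ is covered by at most $\prod_{j\le k}(p_j/8)$ intervals of length $\psi(Q_k)$. Moreover, $\alpha(\psi(Q_k))=Q_k^{-2}\le(p_1\cdots p_k)^{-2}$. Summing over $p_1,\dots,p_k$, we obtain a cover of $K$ whose $\alpha$-sum is at most $\prod_{j\le k}(W_j/8)\le4^{-k}$. Hence $K$ has zero $\alpha$-Hausdorff measure.\qed

\subsection{Proof of Theorem \ref{thm:rajchman}}
As in \cite{FN}, we use widely spaced primes. Replace $\psi(q)$ by $\min\{1,\psi(q)\}/(4q)$, which can only shrink $E(\psi)$. Then $\psi\le1/4$ and $q\psi(q)$ is decreasing. Take $Q_0=1$ and $N_k=4k/\psi(L_k)$. Let $\cP_k$ consist of $k$ primes $p\ge N_k$ such that $p'\ge4k/\psi(L_kp)$ whenever $p<p'$ lie in $\cP_k$. Choose $p_k$ uniformly from $\cP_k$, and define $X$ as before. The proofs of Lemmas \ref{lem:support} and \ref{lem:factor} still apply.

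Suppose $N_k\le2\xi<N_{k+1}$. If $p_k\ge2\xi$, then $|D_k|\le4/(\psi(L_k)\xi)\le2/k$. If $p_k<p'<2\xi$ for some $p'\in\cP_k$, then $|D_{k+1}|\le4/(\psi(L_kp_k)\xi)\le2/k$. At most one value of $p_k$ remains, and it has probability $1/k$. Thus $|\hat\mu(\xi)|\le3/k$.\qed

\section{The role of condition \eqref{eq:mono}}\label{sec:counter}
We prove Proposition \ref{prop:counter} by a Borel--Cantelli argument of the kind used in \cite{CH}, after first merging denominators into common multiples. We use two standard facts; see \cite[Chapters 2 and 3]{MV}. The first is Mertens' estimate $\sum_{p\le x}1/p=\log\log x+c+O(1/\log x)$. The second is the sieve bound that, for $2\le y\le z\le P$, the number of positive integers $q\le P$ with no prime factor in $(y,z]$ is $O(P\log y/\log z)$.

\begin{lemma}\label{lem:cover}
For large $P$, there is a set $\cN$ of $O(P(\log\log P)^2/\log P)$ positive integers, each at most $P^3$, such that every positive integer $q\le P$ divides a member of $\cN$.
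\end{lemma}
\begin{proof}
Let $y=\log P$. Put into $\cN$ the $O(P\log y/\log P)$ integers $q\le P$ with no prime factor above $y$. Write every other $q\le P$ as $b\,\ell(q)$, where $\ell(q)$ is its least prime factor above $y$. Then $b\le P/y$.

For each $b$, split the primes $\ell(q)$ that occur with $b$ greedily into groups, so that every group has product at most $P^2$ and all but one have product above $P$. For each group, put $b$ times its product into $\cN$. The total number of groups is at most $P/y+\sum_q\log\ell(q)/\log P$. By the sieve bound,
\[\sum_q\log\ell(q)\le P\log y+\int_y^P\#\{q\le P:\ell(q)>z\}\,\frac{dz}z\lesssim P(\log\log P)^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Put $u_1=3$, $s_j=\sqrt{\log u_j}$, and $u_{j+1}=u_j+s_j^3$, so that $u_{j+1}/u_j\to1$. Define $\chi(q)=1$ for $\log q<3$, and
\[\chi(q)=\exp\left(\frac{\log q-u_j}{s_j}\right)\quad\text{for }u_j\le\log q<u_{j+1}.\]
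On this interval, $1\le\chi(q)\le u_j\le\log q$. Condition \eqref{eq:growth} holds because $s_j\to\infty$ and $\chi$ only jumps downward. For large $j$, Mertens' estimate shows that the primes with $u_j\le\log p<u_j+s_j$ contribute to $\sum1/(p\chi(p))$ at least a constant times
\[\frac{s_j}{u_j}\ge\int_{u_j}^{u_{j+1}}\frac{du}{u\log u}.\]
Hence \eqref{eq:div} holds.

We claim that, for every large $x$, there is $r\in[x/\log x,x]$ with
\begin{equation}\label{eq:envelope}
r\chi(r)\ge x\exp\left(\tfrac13\sqrt{\log\log x}\right).
\end{equation}
Indeed, suppose $u_j\le\log x<u_{j+1}$. If $\log x-u_j\ge s_j^2/2$, take $r=x$. Otherwise take $r=\exp(u_j-1)$. Then $r/x\gtrsim u_j^{-1/2}$ and $\chi(r)\gtrsim u_{j-1}$, so $r\chi(r)\gtrsim x\sqrt{\log x}$. This proves the claim.

Let $\mu$ be as in the proposition; from here on, constants may depend on $\mu$. Let $P$ be a large power of $2$. Take $r$ as in \eqref{eq:envelope} with $x=P/4$, and put $T=r^5$, so that $P^{9/2}\le T\le(P/4)^5$. Since $\chi(q)/q$ is decreasing, $\xi^{2/5}\theta(\xi)$ is increasing. Therefore
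\[|\hat\mu(m)|\lesssim\delta\left(\frac Tm\right)^{2/5}\quad\text{for }1\le m\le T,\qquad\text{where }\delta=\frac{\log\log P}{P\exp(\frac14\sqrt{\log\log P})}.\]

Take $\cN$ from Lemma \ref{lem:cover}. For $n\in\cN$, put $H=\lfloor T/n\rfloor$ and
\[S_n=\{t\in\mathbb{R}:\dist(nt,\mathbb{Z})\le1/(2H)\}.\]
The Fej\'er kernel $\sum_{|m|<H}(1-|m|/H)\e(mnt)$ is nonnegative, and it is at least $4H/\pi^2$ on $S_n$. Integrating it against $\mu$ gives
\[\mu(S_n)\lesssim\frac1H+\frac1H\sum_{1\le m<H}|\hat\mu(mn)|\lesssim P^{-3/2}+\delta.\]
If $|t-a/q|\le q^{-5}$, where $P/2<q\le P$ and $q\mid n$, then $\dist(nt,\mathbb{Z})\le32nP^{-5}\le n/(2T)$, so $t\in S_n$. The set of $t$ having such an approximation with some $q\in(P/2,P]$ therefore has measure at most
\[\sum_{n\in\cN}\mu(S_n)\lesssim P^{-1/2}+\frac{(\log\log P)^3}{(\log P)\exp(\frac14\sqrt{\log\log P})}.\]
This is summable over the powers of $2$, so $\mu(E(\psi))=0$ by the Borel--Cantelli lemma.
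\end{proof}

\end{document}
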